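\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mL}{\mathbb L}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\z}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Hom}{Hom}
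\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Gaudin model for arbitrary unitarizable modules]{The Gaudin model for arbitrary unitarizable highest weight modules over the general linear Lie (super)algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mL$ be a tensor product of unitarizable highest weight modules over a general linear Lie (super)algebra, continuous series included. We prove that, for all pairwise distinct evaluation points, the Gaudin algebra acts on each singular weight space of $\mL$ cyclically and through a Frobenius algebra. Its spectrum is simple whenever the points are real. We prove the same on weight spaces in the presence of a regular twist, which settles a conjecture of Cheong and Lam. An example for $\gl_3$ shows that cyclicity on singular weight spaces fails for general irreducible highest weight modules.
\end{abstract}

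\maketitle

\section{Introduction}

The Gaudin model attaches a commutative algebra of Hamiltonians to a Lie algebra and a sequence of distinct points \cite{FFR}. For $\gl_N$ the Hamiltonians are the coefficients of a column determinant \cite{Ta, MTV1}, and for the general linear Lie superalgebra those of a Berezinian \cite{MR}. A diagonal matrix $K$, called the twist, can be built into both constructions.

On finite-dimensional $\gl_N$-modules the Gaudin algebra has a cyclic vector in each multiplicity space, and its spectrum is simple for real parameters \cite{MTV3, MTV4, FFRy, Ry, HKRW}. Polynomial modules over the superalgebra are treated in \cite{ChL1}, and Verma modules over $\gl_2$ in \cite{MTV2}.

Let $\fg=\gl_{p+m|k}$, with the $*$-structure of the real form $\fu(p,m|k)$. Fix $\ell\ge1$ and a sequence $\z=(z_1,\dots,z_\ell)$ of distinct complex numbers, and let $\cA^{\z,K}_\fg$ be the Gaudin algebra with twist $K$. Let $\mL=L_1\otimes\dots\otimes L_\ell$, where the $L_a$ are unitarizable highest weight $\fg$-modules.

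For $K=0$, Cao, Cheong and Lam \cite[Theorem 4.8]{CCL} proved that a singular weight space $\mL^\sing_\xi$ is cyclic, that the algebra acting on it is Frobenius, and that its spectrum is simple for generic $\z$. Their theorem concerns the modules attached to generalized partitions. These form a discrete family, whereas a unitarizable highest weight module has up to two continuous parameters besides the twist by a character \cite{EHW, Ja, GV, GPRZ}. For regular $K$, the corresponding statement on weight spaces is \cite[Conjecture 5.4]{ChL2}. It was proved in \cite{ChL2} for generalized partitions of depth one. We obtain both statements for all unitarizable highest weight modules.

\begin{thm}\label{main}
Let $L_1,\dots,L_\ell$ be arbitrary unitarizable highest weight $\fg$-modules. Suppose that either $K=0$ and $W=\mL^\sing_\xi$, or $K$ has pairwise distinct entries and $W=\mL_\xi$. Then, for every $\z$:
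\begin{enumerate}
\item[(i)] $W$ is a cyclic $\cA^{\z,K}_\fg$-module.
\item[(ii)] The image of $\cA^{\z,K}_\fg$ in $\mathrm{End}(W)$ is a Frobenius algebra.
\item[(iii)] If $\z$ and $K$ are real, this algebra is diagonalizable with simple spectrum. The same therefore holds for generic parameters.
\end{enumerate}
\end{thm}

Like \cite{CCL}, we pass to a Lie algebra $\gl_N$ by truncation and odd reflections. In \cite{CCL} this leads to finite-dimensional modules. In the continuous series it leads to quotients of generalized Verma modules with non-integral highest weights. Interpolation from integral weights would give cyclicity only for generic values of these weights, so a further argument is needed.

That argument proves Theorem \ref{verma}. We add many moving copies of the vector representation, as Mukhin, Tarasov and Varchenko do in \cite{MTV4}. In place of their Schubert cell we construct a smooth variety of triangular connections with a cyclic section. The deformed multiplicity space is a Cohen--Macaulay sheaf on this variety, and hence turns out to be a line bundle. Interpolation is used only to identify its support and rank; compare \cite{MTV2, FRU}.

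It is natural to ask whether unitarizability can be dropped. It cannot.

\begin{thm}\label{counter}
Let $\fg=\gl_3$, let $V$ be the vector representation, and let $\z=(0,1,\varepsilon,\varepsilon^2)$ with $\varepsilon=e^{2\pi i/3}$. The singular weight space of weight $(1,0,2)$ in $L(0,-1,1)\otimes V^{\otimes3}$ is not a cyclic $\cA^{\z,0}_\fg$-module.
\end{thm}

Here $L(0,-1,1)$ is unitarizable for $\fu(2,1)$ and $V$ for $\fu(3)$. So in Theorem \ref{main} the factors cannot even be taken unitarizable for different $*$-structures.

Sections \ref{pre} and \ref{gaudin} collect what we need about unitarizable modules and Gaudin algebras. Section \ref{gv} treats generalized Verma modules. Theorem \ref{main} is proved in Section \ref{pf}, and Theorem \ref{counter} in Section \ref{ex}.

\medskip\noindent\textbf{Notations.}
The ground field is $\C$, and $\Z_+$ is the set of non-negative integers. The conjugate of a partition $\mu$ is $\mu'$. The degree of a rational function or a series in $z^{-1}$ is its order of growth at $\infty$. We write $\partial=\partial_z$ and $\theta=z\partial$.

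\section{Preliminaries}\label{pre}

\subsection{The general linear Lie (super)algebra}
Let $I$ be a finite ordered set whose elements have parities $\bar i$. The Lie superalgebra $\gl(I)$ has the matrix units $E_{ij}$ as a basis, and the order determines a Borel subalgebra. We write $L(\la)$ for the irreducible module of highest weight $\la$.

A standard Levi subalgebra of $\gl_N$ is given by a division of $\{1,\dots,N\}$ into intervals, called its \emph{blocks}. A weight is \emph{dominant} for it if $\la_i-\la_{i+1}\in\Z_+$ whenever $i,i+1$ lie in one block.

We take $\fg=\gl(I)$ with $I=P\sqcup F\sqcup M$, in this order. Here $P$ and $M$ are even of sizes $p$ and $m$, and $F$ is odd of size $k$. Weights are written $\la=(\la^P|\la^F|\la^M)$.

\subsection{Unitarizable modules}
Let $\omega$ be the anti-linear anti-involution with $\omega(E_{ij})=-E_{ji}$ if exactly one of $i,j$ lies in $P$, and $\omega(E_{ij})=E_{ji}$ otherwise. A module is \emph{unitarizable} if it has a positive definite Hermitian form that is contravariant for $\omega$. The tensor product $\mL$ is then unitarizable and completely reducible, so $\mL^\sing_\xi=\Hom_\fg(L(\xi),\mL)$.

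This is the $*$-structure of \cite{CCL}, with $k=q+n$. The Borel subalgebra used there differs from ours by odd reflections. It therefore gives the same irreducible highest weight modules and the same multiplicity spaces.

Let $L(\la)$ be unitarizable. Then $\la$ is real and dominant for $\gl(P)$, $\gl(F)$ and $\gl(M)$. So there are real numbers $\alpha,\beta$ and partitions $\mu,\nu$ with $\mu_p=\nu_m=0$ such that
\begin{equation}\label{ab}
\la^P=(-\alpha-\mu_p,\dots,-\alpha-\mu_1),\qquad \la^M=(\beta+\nu_1,\dots,\beta+\nu_m).
\end{equation}
If $P$ or $M$ is empty, the corresponding data and statements are omitted throughout. For $k\ge1$ put $\gamma^-=\alpha-\la^F_1$ and $\gamma^+=\beta+\la^F_k$. The following necessary conditions are part of the classification in \cite{GV, GPRZ}.

\begin{lem}\label{unit}
Let $k\ge1$. Every weight $\eta$ of $L(\la)$ satisfies $\eta^F_k+\eta^M_j\ge0$ for all $j$. Either $\gamma^+>m-1$, or $\gamma^+$ is an integer with $\gamma^+\ge\nu_1'$ and one of these inequalities is an equality for some weight.

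The same holds with $-\eta^F_1-\eta^P_j$, $\gamma^-$, $p$, $\mu$ in place of $\eta^F_k+\eta^M_j$, $\gamma^+$, $m$, $\nu$.
\end{lem}

\begin{proof}
Let $f$ be the last element of $F$, and number $M$ by $1,\dots,m$. The operator $E_{ff}+E_{jj}$ is the anticommutator of $E_{jf}$ and its adjoint, so it is non-negative.

Let $v_0$ be a highest weight vector and $v_j=E_{jf}v_{j-1}$. Then $E_{fj}v_{j-1}=0$, and so $\|v_j\|^2=c_j\|v_{j-1}\|^2$ with $c_j=\gamma^++\nu_j-j+1$. If $c_m>0$, then $\gamma^+>m-1$. Otherwise let $j$ be the first index with $c_j\le0$. Then $v_{j-1}\ne0$, so $c_j=0$, and the weight of $v_{j-1}$ gives an equality. The inequality with index $m$ for this weight reads $\gamma^+\ge j-1$. Hence $\nu_j=0$ and $\gamma^+=j-1\ge\nu_1'$. The second statement is symmetric.
\end{proof}

\begin{prop}[\cite{EHW, Ja, KV}]\label{ehw}
Let $k=0$, $p,m\ge1$ and $\gamma=\alpha+\beta$. If $\gamma\in\Z$, then $\gamma\ge\mu_1'+\nu_1'$, and up to a character $L(\la)$ occurs in the $\gamma$-th tensor power of the oscillator module. If $\gamma\notin\Z$, then
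\[
\mathrm{(I)}\ \ \gamma>p+\nu_1'-1\qquad\text{or}\qquad\mathrm{(II)}\ \ \gamma>m+\mu_1'-1 .
\]
\end{prop}

\section{Gaudin algebras}\label{gaudin}

\subsection{Berezinians}
Put $E_{ij}(z)=\sum_aE_{ij}^{(a)}/(z-z_a)$ and
\[
\cL=\big[\delta_{ij}(\partial-K_i)-(-1)^{\bar i}E_{ij}(z)\big]_{i,j\in I}.
\]
The Berezinian $\Ber\cL$ is the ordered product of the principal quasiminors of $\cL$, those with odd index being inverted. The coefficients of its expansion in $z^{-1}$ and $\partial^{-1}$ generate the \emph{Gaudin algebra} $\cA^{\z,K}_{\gl(I)}\subset U(\gl(I))^{\otimes\ell}$.

This algebra is commutative. By the expansion of the Berezinian in supertraces, it commutes with the centralizer of $K$; see \cite{MR}. By \cite[Propositions 3.5, 3.6, 3.8]{HM}, $\Ber\cL$ does not depend on the order of $I$, and for a block decomposition of $\cL$ we have
\begin{equation}\label{schur}
\Ber\cL=\Ber\cL_{11}\cdot\Ber(\cL_{22}-\cL_{21}\cL_{11}^{-1}\cL_{12}).
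\end{equation}
The next lemma is a twisted form of \cite[Proposition 5.2]{CCL}.

\begin{lem}\label{trunc}
Let $x\in I$, and let $X_a$ be weight modules over $\gl(I)$. Suppose that the eigenvalues of $E_{xx}$ on $X_a$ lie in $c_a+\Z_+$ for all $a$, or in $c_a-\Z_+$ for all $a$. Let $X_a^0$ be the $c_a$-eigenspace. Then the Gaudin algebras of $\gl(I)$ and $\gl(I\setminus\{x\})$ have the same image in $\mathrm{End}(\bigotimes_aX^0_a)$.
\end{lem}

\begin{proof}
Place $x$ last in the first case and first in the second. Then $\cL_{12}$ annihilates $\bigotimes_a X_a^0$, so the Schur complement in \eqref{schur} acts there as $\cL_{22}$. The entry $\cL_{xx}$ acts as a scalar differential operator. Thus the two Berezinians differ by an invertible scalar pseudo-differential factor.
\end{proof}

\subsection{The Gaudin algebra for $\gl_N$}
Denote the generators of $\gl_N$ by $e_{ij}$. In this case the Berezinian is the differential operator
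\[
D=\cdet\big[\delta_{ij}(\partial-K_i)-e_{ij}(z)\big]=\partial^N+\sum_{i=1}^Nb_i(z)\partial^{N-i},\qquad b_i(z)=\sum_{j\ge0}b_{ij}z^{-j},
\]
by \cite[Lemma 8]{CFR}. The $b_{ij}$ are defined in $U(\gl_N[t])$, so they act on any $\gl_N[t]$-module.

If $I$ is purely odd, put $e_{ij}=-E_{ji}$. Applying the same lemma to the transpose of $\cL$ over the opposite algebra gives $(\Ber\cL)^{-1}=D$. After reversing the order of $I$, this identifies $\gl(I)$ with $\gl_N$, together with its Borel subalgebra and its Gaudin algebra. Weights transform by
\begin{equation}\label{flip}
(\eta_1,\dots,\eta_N)\mapsto(-\eta_N,\dots,-\eta_1).
\end{equation}

\begin{thm}\label{known}
Let $K$ be any diagonal matrix, with centralizer $\fk$.
\begin{enumerate}
\item[(i)] \cite[Theorem 9.1]{MTV1} The $b_{ij}$ are symmetric for the tensor Shapovalov form. Equivalently, they are fixed by the anti-automorphism $e_{ij}^{(a)}\mapsto e_{ji}^{(a)}$ of $U(\gl_N)^{\otimes\ell}$.
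\item[(ii)] \cite[Theorem 11.2]{HKRW}, extending \cite{MTV4, FFRy, Ry}. In a tensor product of finite-dimensional irreducible modules at distinct points, the space of $\fk$-singular vectors is cyclic over the Gaudin algebra.
\item[(iii)] \cite{MTV3}, see \cite[Theorem 2.5]{KMT}. On a tensor product of polynomial modules, the kernel of any eigenvalue of $D$ has a basis $e^{K_iz}f_i(z)$, $1\le i\le N$, with $f_i$ polynomials.
\end{enumerate}
\end{thm}

We also use two consequences of the Capelli identity. First, if the module at $z_a$ has highest weight $\eta$, then $b_i(z)$ has a pole of order at most $i$ at $z_a$. Its coefficient of $(z-z_a)^{-i}$ is a scalar, and the resulting exponents of $D$ at $z_a$ are $\eta_i+N-i$.

Second, let $B$ be the set of indices where $K_i$ takes a given value $c$, and put $\rho_i=\#\{j>i:K_j=K_i\}$. Give both $z^{-1}$ and $\partial$ degree $-1$. The top part of $e^{-cz}De^{cz}$ is $\prod_{j\notin B}(c-K_j)$ times the Capelli determinant of $\gl(B)$. So on a $\fk$-singular eigenvector of weight $\xi$, the exponents at $\infty$ attached to $e^{cz}$ are $\xi_i+\rho_i$, $i\in B$. In (iii) we may then take $\deg f_i=\xi_i+\rho_i$.

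\section{Gaudin algebras for generalized Verma modules}\label{gv}

For $a=1,\dots,\ell$ let $\fl_a\oplus\fu_a$ be a standard parabolic subalgebra of $\gl_N$. Let $\Delta_a(\eta)$ be the generalized Verma module with $\fl_a$-dominant highest weight $\eta$. Put $\fl=\bigcap\fl_a$ and $\fu=\sum\fu_a$.

We assume that either $K=0$, or the centralizer $\fk$ of $K$ is a standard Levi subalgebra contained in $\fl$. Let $\fn^-_\fk$ be the lower triangular nilpotent subalgebra of $\fk$, and put
\[
H_\xi(X)=(X/\fn_\fk^-X)_\xi,\qquad x_i=\xi_i+\rho_i .
\]
For a block $B$ of $\fl\cap\fk$, let $S_B=\{x_i:i\in B\}$.

When $K=0$, we call $\xi$ \emph{separated} if there are no blocks $B<B'$ of $\fl$ and elements
\[
y\in S_B\setminus S_{B'},\qquad x\in S_{B'}\setminus S_B\qquad\text{with } x-y \text{ a positive integer}.
\]
We say that $\eta_a$ is \emph{linked} to $\la_a$ if it is $\fl_a$-dominant, lies in $\la_a+\Z^N$, and has the same central character.

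\begin{thm}\label{verma}
Let $\la_a$ be $\fl_a$-dominant and $\xi$ be $(\fl\cap\fk)$-dominant. Assume:
\begin{enumerate}
\item[(a)] if $K=0$, then $\xi$ is separated;
\item[(b)] $H_\xi(\bigotimes_a\Delta_a(\eta_a))=0$ for every tuple $(\eta_a)\ne(\la_a)$ with each $\eta_a$ linked to $\la_a$.
\end{enumerate}
Then $H_\xi(\bigotimes_a\Delta_a(\la_a))$ is cyclic over the Gaudin algebra, for every $\z$.
\end{thm}

The proof occupies the rest of this section. We may assume that $\xi-\sum\la_a$ lies in the root lattice.

\subsection{A deformation}

\begin{lem}\label{exact}
On modules with a finite filtration by tensor products $\bigotimes_a\Delta_a(\eta_a)$, the functor $H_\xi$ is exact, and its dimension is determined by the character.
\end{lem}

\begin{proof}
These modules are semisimple over $\fl$, which settles the case $\fk\subset\fl$. For $K=0$ it suffices to see that they are free over $U(\fu^-)$. The PBW graded module of $\bigotimes\Delta_a(\eta_a)$ is free over the symmetric algebra of $\bigoplus_a\gl_N/(\fl_a\oplus\fu_a)$. An element of $\fu^-$ acts on it by multiplication by its diagonal image, and the diagonal map is injective on $\fu^-$.
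\end{proof}

Choose weights $\chi_a^0$, constant on the blocks of $\fl_a$, such that $\la_a-\chi^0_a$ is a partition whose last part and whose gaps between blocks are very large. Let $n_a$ be its size. Put $n=\sum n_a$ and $\zeta=\xi-\sum\chi_a^0$. Then $\zeta\in\Z_+^N$ and $\sum\zeta_i=n$.

Let $\cS$ be the smooth affine variety of triples $(\chi,\z,K)$. Here each $\chi_a$ is constant on the blocks of $\fl_a$, the points $z_a$ are distinct, and $K$ has centralizer $\fk$. In the untwisted case $K$ stays equal to $0$. Let $o\in\cS$ be the point given by $\chi^0$ and the parameters of the theorem. Over $\cS$ we let $\xi$ vary as $\zeta+\sum\chi_a$.

Let $V=\C^N$ and $R=\cO(\cS)[y_1,\dots,y_n]^{S_n}$, and define
\[
\cM=H_\xi\Big(\bigotimes_a\Delta_a(\chi_a)\otimes\big(V^{\otimes n}\otimes\C[y_1,\dots,y_n]\big)^{S_n}\Big).
\]
The current algebra acts by evaluation at $z_a$ on $\Delta_a(\chi_a)$ and at $y_j$ on the $j$-th copy of $V$. The $R$-module $\cM$ is finitely generated. At any point of $\operatorname{Spec}R$, the module in parentheses specializes to $\bigotimes\Delta_a(\chi_a)\otimes V^{\otimes n}$ as a $\gl_N$-module. By Lemma \ref{exact} the fibers of $\cM$ have constant dimension, so $\cM$ is projective over $R$.

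\subsection{A variety of connections}
For $i<j$, let $Q_{ij}=\prod(z-z_a)$, the product being over those $a$ for which $i,j$ lie in different blocks of $\fl_a$. Let $\epsilon_{ij}=1$ if $K_i=K_j$, and $\epsilon_{ij}=0$ otherwise. Let $\delta_{a,i}$ be $\chi_{a,i}$ plus the number of indices in the blocks of $\fl_a$ after that of $i$. Put
\[
T_i=e^{K_iz}\prod_a(z-z_a)^{\delta_{a,i}},\qquad \tau_i=\frac{T_i'}{T_i},\qquad
d_i=x_i-\sum_a\delta_{a,i}=\zeta_i+\rho_i-\sum_{j>i}\deg Q_{ij}.
\]
By the choice of $\chi^0$, the following hold for $i<j$:
\begin{itemize}
\item all $d_i$ are non-negative integers, and $d_i>d_j$ if $Q_{ij}\ne1$ or $\epsilon_{ij}=1$;
\item at the point $o$, no $\delta_{a,i}-\delta_{a,j}$ is a positive integer.
\end{itemize}

An $i$-th \emph{column} consists of a polynomial $s_i$ with $\deg s_i\le d_i$ and rational functions $A_{ji}$, $j>i$, with $Q_{ij}A_{ji}\in\C[z]$ and $\deg A_{ji}<d_i-d_j$. Let $\mathbb V_i$ be the vector space of $i$-th columns. Let $\mathbb G_i$ be the space of tuples of polynomials $(g_j)_{j>i}$ with $\deg g_j<d_i-d_j+\epsilon_{ij}$. Counting coefficients gives
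\begin{equation}\label{dim}
\dim\mathbb V_i-\dim\mathbb G_i=d_i+1+\sum_{j>i}(\deg Q_{ij}-\epsilon_{ij})=\zeta_i+1 .
\end{equation}

The columns $i,\dots,N$ form a row vector $s$ and a lower triangular matrix $\tau+A$, where $\tau$ is the diagonal matrix of the $\tau_j$. Let $Y$ be a lower triangular solution of $Y'=(\tau+A)Y$ with $Y_{jj}=T_j$. Put
\[
\psi=sY,\qquad w_i=\frac{\Wr(\psi_N,\dots,\psi_i)}{T_N\cdots T_i},\qquad w_{N+1}=1 .
\]
We have $\psi^{(h)}=(\nabla^hs)Y$, where $\nabla s=s'+s(\tau+A)$. So $w_i$ is, up to sign, the determinant of the matrix $[(\nabla^hs)_j]$ with $0\le h\le N-i$ and $j\ge i$. It is a rational function with poles of bounded order at the $z_a$ only. It depends polynomially on the columns and \emph{linearly on the $i$-th column}.

We call the columns \emph{normalized} if, for every $j\ge i$, the leading term of $w_j$ at $\infty$ is $z^{\sum_{h\ge j}(d_h-\rho_h)}$. In this case we put
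\[
u_j=\tau_j+\big(\log(w_j/w_{j+1})\big)'=K_j+\xi_jz^{-1}+O(z^{-2}),\qquad D_j=(\partial-u_j)\cdots(\partial-u_N).
\]
The kernel of $D_j$ is spanned by $\psi_j,\dots,\psi_N$, and
\begin{equation}\label{Dpsi}
D_j\psi_{j-1}=T_{j-1}\,w_{j-1}/w_j .
\end{equation}

For $g\in\mathbb G_i$, consider the gauge transformation $s\mapsto sG$, $Y\mapsto G^{-1}Y$, where $G$ is the identity matrix with the entries $g_j$ inserted in column $i$. It preserves all the $w_j$ and fixes the later columns. For $h<i<j$ it replaces $A_{jh}$ by $A_{jh}-g_jA_{ih}$, which respects our bounds. To the $i$-th column it adds
\[
\Gamma(g)=\Big(\sum_{j>i}s_jg_j,\ \ \big((\tau_j-\tau_i)g_j-g_j'+\sum_{i<h<j}A_{jh}g_h\big)_{j>i}\Big)\in\mathbb V_i .
\]

\begin{lem}\label{gauge}
The following holds over a Zariski neighborhood of $o$. Let the columns $i+1,\dots,N$ be normalized. Then $\deg w_i\le\sum_{h\ge i}(d_h-\rho_h)$ for every $i$-th column. The map $\Gamma$ is injective, and its image is the kernel of the linear map $w_i:\mathbb V_i\to\C(z)$.
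\end{lem}

\begin{proof}
We work with formal solutions at $\infty$ and ignore powers of $\log z$ when counting degrees. Solving the system row by row, we can choose $Y$ such that, for $j>h$,
\begin{equation}\label{formal}
Y_{jh}/T_h\in\C(\!(z^{-1})\!)[\log z],\qquad \deg(Y_{jh}/T_h)<d_h-d_j+\epsilon_{hj}.
\end{equation}
Then $e^{-K_hz}\psi_h$ has degree at most $x_h$. On functions with exponential factor $e^{K_hz}$, the operator $\partial-u_j$ does not raise the degree, and it lowers the degree if $K_j=K_h$. Now \eqref{Dpsi} gives the bound on $\deg w_i$.

The $i$-th column equals $\Gamma(g)$ exactly when $T_i(1,-g_{i+1},\dots,-g_N)^t$ solves the system and is annihilated by $s$. In this case $w_i=0$, and differentiation gives
\begin{equation}\label{cramer}
(\nabla^hs)_i=\sum_{j>i}(\nabla^hs)_j\,g_j\qquad(h\ge0).
\end{equation}
Since $w_{i+1}\ne0$, these equations determine $g$. In particular $\Gamma$ is injective.

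Conversely, let $w_i=0$. Then $\psi_i=\sum_{j>i}c_j\psi_j$ with constants $c_j$, and $c_j\neq0$ forces $K_j=K_i$ and $x_j-x_i\in\Z$. We claim that it also forces $x_j\le x_i$. If not, choose $j$ with $c_j\ne0$ and $x_j$ maximal, and take the smallest such $j$. Apply $D_{j+1}$ to the relation. It kills $\psi_h$ for $h>j$ and lowers degrees by at least $\rho_j$. It sends $\psi_j$ to a function of degree exactly $x_j-\rho_j$, which cannot cancel. This proves the claim.

Subtract $c_j$ times the $j$-th column of $Y$ from its $i$-th column, for all $j>i$. The result is a solution $T_i(1,-g_{i+1},\dots,-g_N)^t$ annihilated by $s$. By \eqref{formal} and the claim, $\deg g_j<d_i-d_j+\epsilon_{ij}$. By \eqref{cramer}, the $g_j$ are rational, and the orders of their poles are bounded independently of the columns and of the point of $\cS$. They satisfy
\[
g_j'=(\tau_j-\tau_i)g_j+\sum_{i<h<j}A_{jh}g_h-A_{ji}.
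\]
Suppose that the $g_h$ with $h<j$ are polynomials. Then a pole of $g_j$ can occur only at some $z_a$, and its order must equal $\delta_{a,i}-\delta_{a,j}$. This is impossible at $o$. As the orders are bounded, it is impossible on a neighborhood of $o$. Hence $g\in\mathbb G_i$.
\end{proof}

\begin{lem}\label{recover}
Over a Zariski neighborhood of $o$, and for normalized columns $1,\dots,N$, the coefficients of $w_1,\dots,w_N$ are given by fixed polynomials in the coefficients of the expansion of $D_1$ at $\infty$. The coefficients of these polynomials are regular functions on the neighborhood.
\end{lem}

\begin{proof}
The poles of the $w_i$ are bounded, so only finitely many coefficients of their expansions at $\infty$ have to be recovered. For a block $B$ of $\fl\cap\fk$ put $P_B(\theta)=\prod_{x\in S_B}(\theta-x)$. For $i\in B$ consider series
\[
\phi_i=e^{K_iz}z^{x_i}\Big(1+\sum_{h\ge1}c_{i,h}z^{-h}\Big),\qquad c_{i,h}=0\ \text{ if } x_i-h\in S_B .
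\]
If $i,j$ lie in one block of $\fl$, then $Q_{ij}=1$, and $Y_{ji}/T_i$ in \eqref{formal} is a polynomial.

Suppose first that $\fk\subset\fl$. Then no logarithms occur in \eqref{formal}. So $D_1$ has a basis of formal solutions $\phi_i$ as above, and $\phi_i,\dots,\phi_N$ span the same space as $\psi_i,\dots,\psi_N$. The Frobenius recursion expresses $c_{i,h}$ through the coefficients of $D_1$. It divides only by the non-zero constant $P_B(x_i-h)$ and by the $K_i-K_j$ with $j\notin B$. The $w_i$ are then obtained from the Wronskians of the $\phi_j$.

Now let $K=0$. We have $z^ND_1=\prod_BE_B$, where $E_B=\prod_{i\in B}(\theta-zu_i-N+i)$ has exponents $S_B$. Let $t$ be the last index of $B$. The kernel of $E_B$ is spanned by the functions $z^{N-t}D_{t+1}\psi_i$ with $i\in B$. They are $\C(z)$-linear combinations of the $Y_{ji}$ with $j\in B$, so they contain no logarithms. Hence $\ker E_B$ has a basis $\phi_i$, $i\in B$, as above. The right factor of $E_B$ that begins at $i$ has kernel spanned by the $\phi_j$ with $j\in B$, $j\ge i$. Thus the coefficients of $E_B$, of $u_i$ and of $w_i$ are universal polynomials in the $c_{j,h}$. It remains to recover the $c_{j,h}$.

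The coefficient of $z^{-h}$ in $\prod_BE_B$ is a polynomial in the $c_{i,h'}$ with $h'<h$, plus the linear term
\begin{equation}\label{lin}
\sum_B\ \prod_{C<B}P_C(\theta-h)\cdot p_B(\theta)\cdot\prod_{C>B}P_C(\theta).
\end{equation}
Here $\deg p_B<|B|$ and $p_B(x_i)=-P_B(x_i-h)\,c_{i,h}$ for $i\in B$. By induction on $h$, it suffices to show that \eqref{lin} is an injective function of $(c_{i,h})_i$ at the point $o$.

Suppose that \eqref{lin} vanishes and some $c_{i,h}\neq0$. Let $B$ be the last block containing such an $i$, and put $x=x_i$. Then $x-h\notin S_B$ and $p_B(x)\ne0$. With $r_C(\theta)=P_C(\theta-h)/P_C(\theta)$ we obtain
\[
\sum_{B'\le B}\ \frac{p_{B'}}{P_{B'}}\prod_{C<B'}r_C=0 .
\]
For $C<B$, a zero of $r_C$ at $x$ would mean $x-h\in S_C$ and $x\notin S_C$, which is excluded by (a). Let $e$ be the number of $C<B$ for which $r_C$ has a pole at $x$. The term $B'=B$ has a pole of order $e+1$ at $x$. For $B'<B$, the function $p_{B'}/P_{B'}$ has a pole at $x$ only if $r_{B'}$ does. So all other terms have poles of order at most $e$, a contradiction.
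\end{proof}

From now on we replace $\cS$ by an affine neighborhood of $o$ over which Lemmas \ref{gauge} and \ref{recover} hold.

\begin{prop}\label{omega}
There is a smooth connected affine variety $\Omega$ over $\cS$ that parametrizes normalized columns $1,\dots,N$ up to gauge transformations. If it is non-empty, its dimension is $\dim R$. The algebra $\cO(\Omega)$ is generated by $\cO(\cS)$ and the coefficients of $D_1$.
\end{prop}

\begin{proof}
We construct varieties $\Omega_i$ of normalized columns $i,\dots,N$ by descending induction, starting from $\Omega_{N+1}=\cS$. By Lemma \ref{gauge}, $\Gamma(\mathbb G_i)$ is a subbundle of the trivial bundle $\mathbb V_i$ over the affine variety $\Omega_{i+1}$. Choose a complement $\mathcal C_i$. The map $w_i$ is fiberwise injective on $\mathcal C_i$. So $\cO(\mathcal C_i)$ is generated by $\cO(\Omega_{i+1})$ and the coefficients of $w_i$.

Let $\Omega_i\subset\mathcal C_i$ be the closed subvariety on which the coefficient of $z^{\sum_{h\ge i}(d_h-\rho_h)}$ in $w_i$ equals $1$. This coefficient is a linear function on the fibers. So $\Omega_i$ is an affine space bundle over an open subset of $\Omega_{i+1}$, of relative dimension $\zeta_i$ by \eqref{dim}.

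Put $\Omega=\Omega_1$. It has dimension $\dim\cS+n=\dim R$. Any normalized columns can be moved into $\Omega$ by gauge transformations applied for $i=N-1,\dots,1$. The last assertion follows from Lemma \ref{recover}.
\end{proof}

\subsection{Integral weights}

\begin{lem}\label{dense}
Consider a point of $\operatorname{Spec}R$ at which $K$, the $z_a$ and the $y_j$ are real, the $z_a$ and $y_j$ are all distinct, and the $\chi_a$ are partitions with sufficiently large gaps between blocks. On the fiber of $\cM$ at this point, the Gaudin algebra is diagonalizable with simple spectrum. Every eigenvalue of $D$ is the operator $D_1$ of a point of $\Omega$ over $(\chi,\z,K)$.
\end{lem}

\begin{proof}
For large gaps, the kernels of $\Delta_a(\chi_a)\to L(\chi_a)$ do not contribute to the weight $\xi$. So the fiber is a $\fk$-singular weight space in a tensor product of polynomial modules. The first assertion follows from Theorem \ref{known}(i) and (ii).

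By Theorem \ref{known}(iii), the kernel of an eigenvalue has a basis $\psi_i=e^{K_iz}f_i$ with $\deg f_i=x_i$. Its exponents at $z_a$ are $\chi_{a,j}+N-j$. The Wronskian of $\psi_N,\dots,\psi_i$ is an exponential times a polynomial of degree
\[
\sum_{j\ge i}\xi_j\le n+\sum_a\sum_{j\ge i}\chi_{a,j},
\]
and it vanishes at each $z_a$ to order at least $\sum_{j\ge i}\chi_{a,j}$. We scale the $\psi_i$ so that these polynomials are monic.

Let the gaps exceed $n$, and let $i$ begin a block of $\fl_a$. Then the span of $\psi_i,\dots,\psi_N$ must have the $N-i+1$ smallest exponents at $z_a$, since otherwise its Wronskian would have too many zeros. Hence there is a constant lower triangular matrix $C_a$, with identity diagonal blocks for $\fl_a$, such that $(\psi C_a)_i$ vanishes at $z_a$ to order at least $\delta_{a,i}$ for all $i$.

Let $\Lambda$ be the $\C[z]$-module of row vectors $v$, with $v_i\in e^{K_iz}\C[z]$, such that $(vC_a)_i$ vanishes at $z_a$ to order at least $\delta_{a,i}$ for all $a$ and $i$. By the Chinese remainder theorem and division with remainder, $\Lambda$ has a basis formed by the rows of a matrix
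\[
Y=Z\,\mathrm{diag}(T_1,\dots,T_N).
\]
Here $Z$ is rational and lower triangular, has identity diagonal blocks for $\fl$, and equals $1+O(z^{-1})$ at $\infty$. Since $\psi\in\Lambda$, we have $\psi=sY$ with $s$ polynomial. Write $Y'Y^{-1}=\tau+A$.

At $\infty$ we have $\tau+A=Z'Z^{-1}+Z\tau Z^{-1}$. So $A=O(z^{-1})$, and $A$ vanishes inside the blocks of $\fl$. Since $d_i>d_j$ whenever $Q_{ij}\ne1$, we get $\deg A_{ji}<d_i-d_j$ and $\deg s_i\le d_i$.

Away from the $z_a$, the matrix $A$ is regular. Near $z_a$ we have $Y=h\,(z-z_a)^{\delta_a}C_a^{-1}$, where $\delta_a=\mathrm{diag}(\delta_{a,i})$ and $h$ is holomorphic, invertible and lower triangular. So $\tau+A$ has a simple pole with residue $h(z_a)\delta_ah(z_a)^{-1}$. This residue agrees with $\delta_a$ inside the blocks of $\fl_a$. Therefore $Q_{ij}A_{ji}$ is a polynomial.

Thus $(s,A)$ consists of normalized columns whose operator $D_1$ is the given eigenvalue.
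\end{proof}

\subsection{Proof of Theorem \ref{verma}}
We may assume $\cM\ne0$. Let $\mathcal P$ be the polynomial ring over $\cO(\cS)$ in variables $b_{ij}$. It acts on $\cM$ through $D$, and it maps onto $\cO(\Omega)$ through $D_1$. By Lemma \ref{dense}, the kernel of this map annihilates the fibers of $\cM$ at a Zariski dense set of points. As $\cM$ is projective over $R$, the kernel annihilates $\cM$. So $\cM$ is an $\cO(\Omega)$-module.

The series $b_1(z)$ acts as $-\sum_iK_i-\sum_{a,i}\chi_{a,i}/(z-z_a)-\sum_j1/(z-y_j)$. Hence the action of $R$ factors through a homomorphism $R\to\cO(\Omega)$.

Let $\mathfrak m$ be a maximal ideal of $\cO(\Omega)$ in the support of $\cM$. A regular system of parameters of $R$ at the image of $\mathfrak m$ is a regular sequence on $\cM_{\mathfrak m}$, and its length is $\dim\Omega$. Since $\Omega$ is smooth, $\cM_{\mathfrak m}$ is free by the Auslander--Buchsbaum formula. So $\cM$ is a vector bundle on the connected variety $\Omega$. Its rank is one, because the spectrum in Lemma \ref{dense} is simple. A line bundle on a finite scheme is trivial. Consequently \emph{every fiber of $\cM$ over $\operatorname{Spec}R$ is cyclic over the Gaudin algebra}.

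Take the fiber $\cM_o$ over $o$ at which $\prod_j(z-y_j)=\prod_a(z-z_a)^{n_a}$. There $(V^{\otimes n}\otimes\C[y])^{S_n}$ specializes to a Weyl module. This module has a filtration whose graded module is the tensor product of the evaluation modules $V^{\otimes n_a}$ at $z_a$ \cite[Section 2]{MTV4}. Moreover, $\Delta_a(\chi_a^0)\otimes V^{\otimes n_a}$ is filtered by modules $\Delta_a(\eta_a)$ with $\eta_a\in\la_a+\Z^N$, and $\la_a$ occurs. By Lemma \ref{exact}, $\cM_o$ has a filtration with quotients $H_\xi(\bigotimes\Delta_a(\eta_a))$.

On $\cM_o$ the series $b_i(z)$ are rational functions, so their Laurent coefficients at $z_a$ belong to the image of the Gaudin algebra. On each quotient, the coefficients of $(z-z_a)^{-i}$ in $b_i(z)$ are scalars that determine the central character of $\eta_a$. Consider their joint generalized eigenspace corresponding to $(\la_a)$. It is a direct summand of $\cM_o$, hence cyclic. By (b), all non-zero quotients in its filtration are $H_\xi(\bigotimes\Delta_a(\la_a))$. The top quotient is cyclic, which proves the theorem. \qed

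\section{Proof of the main result}\label{pf}

Let $L_a=L(\la_a)$, with data $\alpha_a,\beta_a,\mu^a,\nu^a,\gamma_a^\pm$ as in Section \ref{pre}. We may assume $W\ne0$. Put $\alpha=\sum\alpha_a$ and $\beta=\sum\beta_a$, and write $\xi^P$ and $\xi^M$ in the form \eqref{ab} with these $\alpha,\beta$. The resulting $\mu_j,\nu_j$ lie in $\Z_+$. For $K=0$ they form partitions, but $\mu_p$ and $\nu_m$ need not vanish.

\subsection{Reduction to $\gl_N$}
Choose $r$ larger than all the $\mu_j,\nu_j,\mu^a_j,\nu^a_j$. For each $j\in P\cup M$ take a set $J_j$ of $r$ new odd indices, and extend $K$ by the value $K_j$ on $J_j$. Put $P'=\bigsqcup_{j\in P}J_j$ and $M'=\bigsqcup_{j\in M}J_j$, ordered so that each $J_j$ is an interval.

Let $\tilde\fg=\gl(I\sqcup P'\sqcup M')$, and let $\tilde\fk$ be the centralizer of $K$ in $\tilde\fg$. We use the two orders
\[
P'<P<F<M<M'\qquad\text{and}\qquad P<P'<F<M'<M .
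\]
They share the parabolic subalgebra $\tilde\fl\oplus\tilde\fu$, where $\tilde\fl=\gl(P'\sqcup P)\oplus\gl(F)\oplus\gl(M\sqcup M')$.

Let $\tilde L_a$ be the irreducible $\tilde\fg$-module whose highest weight for the first order is
\[
(\alpha_a,\dots,\alpha_a\,|\,\la_a\,|-\beta_a,\dots,-\beta_a).
\]
Up to twists by multiples of the supertraces, the PBW theorem shows that $\tilde L_a$ is dual polynomial over $\gl(P'\sqcup P)$ and polynomial over $\gl(M\sqcup M')$. So $\tilde\mL=\bigotimes\tilde L_a$ is semisimple over $\tilde\fk\cap\tilde\fl$ \cite[Chapter 3]{CW}. On $\tilde L_a$, the operator $E_{xx}$ is bounded above by $\alpha_a$ for $x\in P'$ and by $-\alpha_a$ for $x\in P$. It is bounded below by $\beta_a$ for $x\in M$ and by $-\beta_a$ for $x\in M'$.

By \cite[Theorem 2.55]{CW}, the highest weight of $\tilde L_a$ for the second order is $(-\alpha_a,\dots,-\alpha_a\,|\,\hat\la_a\,|\,\beta_a,\dots,\beta_a)$, where
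\begin{equation}\label{hat}
\hat\la_a=\big(\dots,\alpha_a-(\mu^a)'_2,\ \alpha_a-(\mu^a)'_1\ \big|\ \la_a^F\ \big|\ -\beta_a+(\nu^a)'_1,\ -\beta_a+(\nu^a)'_2,\dots\big).
\end{equation}
This is a weight of $\hat\fg=\gl(P'\sqcup F\sqcup M')\cong\gl_N$.

The subspace of $\tilde L_a$ on which the bounds for $P'\sqcup M'$ are attained is the top piece of a parabolic grading. It is therefore irreducible, and equals $L_a$. In the same way, the subspace on which the bounds for $P\sqcup M$ are attained is $L(\hat\la_a)$. Put $\hat\mL=\bigotimes L(\hat\la_a)$.

For $K=0$, define $\hat\xi$ from $\xi$ by \eqref{hat}. For regular $K$, define it by applying the same rule to each $J_j$ separately, with the one-part partition $(\mu_j)$ or $(\nu_j)$ that corresponds to $j$. Let $\fk=\tilde\fk\cap\hat\fg$, and let $\hat W\subset\hat\mL$ be the space of $\fk$-singular vectors of weight $\hat\xi$.

\begin{prop}\label{reduce}
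There is an isomorphism $W\to\hat W$ that identifies the images of the Gaudin algebras of $\fg$ and $\hat\fg$. The Hermitian Shapovalov form of $\hat\mL$ is definite on $\hat W$.
\end{prop}

\begin{proof}
A root vector that is positive for the first order and involves an index from $P'\sqcup M'$ annihilates $\mL\subset\tilde\mL$. So $W$ is a $\tilde\fk$-singular weight space of $\tilde\mL$ for the first order. Likewise, $\hat W$ is one for the second order.

The two weights are the highest weights, for the two orders, of a single irreducible $(\tilde\fk\cap\tilde\fl)$-module. By semisimplicity, both spaces are its multiplicity space in the $(\tilde\fk\cap\tilde\fu)$-invariants of $\tilde\mL$. The resulting isomorphism is $v\mapsto uv$ for a weight vector $u\in U(\tilde\fk\cap\tilde\fl)$, so it commutes with the Gaudin algebra of $\tilde\fg$. Lemma \ref{trunc} now gives the first assertion.

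Extend $\omega$ to $\tilde\fg$ by the same rule. The contravariant Hermitian form of $\tilde\mL$ restricts to those of $\mL$ and $\hat\mL$, up to real factors. The element $\omega(u)u$ acts on $W$ by a non-zero real scalar. So the map $v\mapsto uv$ rescales the positive definite form of $W$.
\end{proof}

\subsection{The hypotheses of Theorem \ref{verma}}
These hypotheses are invariant under \eqref{flip}, so we check them in the coordinates \eqref{hat}. Let $\fl_a\subset\hat\fg$ be the standard Levi subalgebra given by the simple roots on which $\hat\la_a$ is integral.

The differences of consecutive entries of $\hat\la_a$ at the junctions are $\gamma_a^--(\mu^a)'_1$ and $\gamma_a^+-(\nu^a)'_1$. For $k=0$ there is a single junction, with difference $\gamma_a-(\mu^a)'_1-(\nu^a)_1'$, where $\gamma_a=\alpha_a+\beta_a$. By Lemma \ref{unit} and Proposition \ref{ehw}, $\hat\la_a$ is $\fl_a$-dominant. So $L(\hat\la_a)$ is a quotient of $\Delta_a(\hat\la_a)$.

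The blocks of $\fl_a$ are unions of the sets $P'$, $F$, $M'$. For regular $K$, the algebra $\fk$ is a standard Levi subalgebra contained in $\fl$, as required.

Up to a common constant, the entries $\hat\xi_i+N-i$ for $K=0$ are
\begin{equation}\label{entries}
\alpha-\mu'_j+j-1\ \text{ on }P',\qquad \xi^F_j-j\ \text{ on }F,\qquad -\beta+\nu'_j-k-j\ \text{ on }M',
\end{equation}
with $j\ge1$. The same formulas apply to each $\hat\la_a$. For $k\ge1$ we also note that
\begin{equation}\label{sum}
\alpha_a+\beta_a\ge\gamma_a^-+\gamma_a^+,\qquad \gamma_a^\pm\ge0 .
\end{equation}

\begin{lem}\label{condb}
Condition \textup{(b)} holds for $(\hat\la_a)$ and $\hat\xi$.
\end{lem}

\begin{proof}
Entries of $\hat\la_a$ in adjacent blocks of $\fl_a$ are incongruent modulo $\Z$. So a linked weight $\eta_a\ne\hat\la_a$ can exist only if $\fl_a$ has three blocks, and it then arises by exchanging shifted entries between $P'$ and $M'$. In this case $\gamma_a^\pm\notin\Z$, and $\alpha_a+\beta_a>p+m-2$ by Lemma \ref{unit} and \eqref{sum}.

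The shifted entries of $\hat\la_a$ on $P'$ are at least $\alpha_a-p+1$, and they exceed all those on $M'$. Hence $\eta_a$ restricts on $M'$ to $-\beta_a+\sigma$, where $\sigma$ is a partition with $\sigma_1-\beta_a-k-1\ge\alpha_a-p+1$. This gives $\sigma_1>m$.

After a twist by $\det^{\beta_c}$, each factor $\Delta_c(\eta_c)$ is polynomial over $\gl(M')$, and all constituents of the $a$-th factor contain $\sigma$. By the Littlewood--Richardson rule, all constituents of the tensor product have more than $m$ columns.

On the other hand, a constituent that contributes to $H_{\hat\xi}$ has at most $m$ columns. For $K=0$ it is $\nu'$. For regular $K$, its restriction to $\bigoplus_{j}\gl(J_j)$ contains $\bigotimes_j\Lambda^{\nu_j}\C^r$, so it occurs in a product of $m$ exterior powers.
\end{proof}

\begin{lem}\label{conda}
If $K=0$, then $\hat\xi$ is separated.
\end{lem}

\begin{proof}
We use \eqref{entries}, and we may assume that $\fl\neq\hat\fg$.

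\emph{Case $k\ge1$.} Suppose that $M'$ is a block of $\fl$. Then some $\gamma_a^+$ is not an integer. By Lemma \ref{unit}, every weight $\eta$ of $\mL$ then satisfies $\eta^F_k+\eta^M_j>0$. The same lemma, applied to $L(\xi)\subset\mL$, gives
\[
\xi_k^F+\beta+\nu_m>m-1 .
\]
Let $y$ be an entry in the block containing $F$, and let $x\in S_{M'}$ exceed $y$ by a positive integer. Then
\[
-\beta+m-k-\nu_m-1<\xi^F_k-k\le y<x\le-\beta+m-k-1 .
\]
So $y=-\beta+m-k-j$ with $1\le j\le\nu_m$. For such $j$ we have $\nu_j'=m$, and hence $y\in S_{M'}$. Thus this pair of blocks causes no violation. The pair formed by $P'$ and the block containing $F$ is treated symmetrically.

If $\fl$ has three blocks, then some $\gamma^-_a>p-1$ and some $\gamma^+_c>m-1$. By \eqref{sum}, $\alpha+\beta>p+m-2$. So $\min S_{P'}\ge\alpha-p>-\beta+m-k-1\ge\max S_{M'}$.

\emph{Case $k=0$.} The blocks are $P'$ and $M'$, and some $\gamma_a$ is not an integer. If $\gamma=\alpha+\beta$ is not an integer, there is nothing to prove. Otherwise at least two of the $\gamma_a$ are non-integers. We add $\beta$ to all entries, so that $\min S_{P'}\ge\gamma-p$ and $\max S_{M'}=\nu_1'-1\le m-1$.

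Suppose that one non-integral factor satisfies (I) of Proposition \ref{ehw} and another satisfies (II). Then $\gamma\ge p+m-1$, so $\min S_{P'}\ge\max S_{M'}$. If there is no such pair, we may assume by symmetry that all non-integral factors satisfy (I).

Label the $\gl_p\oplus\gl_m$-constituents of $L_c$ by pairs of partitions $(\pi,\varrho)$, as in \eqref{ab}. We claim that
\begin{equation}\label{rows}
\varrho_1'\le\gamma_c+\pi_p .
\end{equation}
If $\gamma_c\in\Z$, the oscillator realization gives $\varrho'_1\le\gamma_c$. If $\gamma_c\notin\Z$, then by the Cauchy identity $(\pi,\varrho)$ occurs in $(\mu^c,\nu^c)\otimes(\sigma,\sigma)$ for a partition $\sigma$ with at most $p$ parts. So $\varrho'_1\le(\nu^c)'_1+p-1+\sigma_p<\gamma_c+\pi_p$ by (I).

Fix $a$ with $\gamma_a\notin\Z$. A non-zero singular vector of $\mL$ has a non-zero component in the top piece of $L_a$ tensored with the other factors. So $(\mu,\nu)$ occurs in $(\mu^a,\nu^a)\otimes\bigotimes_{c\ne a}L_c$. Under tensor products $\varrho_1'$ is subadditive and $\pi_p$ is superadditive. Therefore \eqref{rows} and (I) give
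\[
\nu_1'\le(\nu^a)_1'+\gamma-\gamma_a+\mu_p<\gamma-p+1+\mu_p .
\]
Now let $x\in S_{M'}$ exceed an element of $S_{P'}$. Then $\gamma-p<x\le\gamma-p+\mu_p-1$. So $x=\gamma-p+j-1$ with $j\le\mu_p$. For such $j$ we have $\mu'_j=p$, and hence $x\in S_{P'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{verma} and Lemmas \ref{condb} and \ref{conda}, the module $H_{\hat\xi}(\bigotimes\Delta_a(\hat\la_a))$ is cyclic. So is its quotient $H_{\hat\xi}(\hat\mL)$.

The Shapovalov form is non-degenerate on $\hat\mL_{\hat\xi}$, and $\hat W$ is the orthogonal complement of $(\fn_\fk^-\hat\mL)_{\hat\xi}$. By Proposition \ref{reduce} the form is non-degenerate on $\hat W$. Hence $\hat W\cong H_{\hat\xi}(\hat\mL)$, and (i) follows.

The space $\hat W$ is defined over $\mathbb R$, so the bilinear Shapovalov form is also non-degenerate on it. The Gaudin algebra is symmetric for this form by Theorem \ref{known}(i). A commutative algebra that acts cyclically and symmetrically for a non-degenerate form has Frobenius image \cite[Lemma 2.7]{Lu}. This proves (ii).

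For real $\z$ and $K$, the $b_{ij}$ are self-adjoint for the definite Hermitian form on $\hat W$. So they are simultaneously diagonalizable, and by (i) the spectrum is simple. Simplicity of the spectrum is a Zariski open condition on the parameters. This proves (iii).
\end{proof}

\begin{rem}
We have not treated twists that are neither scalar nor regular. For those one should consider vectors singular for the centralizer of $K$, as in \cite{HKRW}.
\end{rem}

\section{A non-unitarizable example}\label{ex}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $\la=(0,-1,1)$, $e_i=e_{i,i+1}$ and $f_i=e_{i+1,i}$. Let $v$ be a highest weight vector of $L(\la)$. The defining relations of $L(\la)$ are $f_1^2v=0$ and $(2f_2f_1-f_1f_2)v=0$.

Let $W$ be the singular weight space in the theorem. An element of $W$ is determined by its component $v\otimes u$, where $u\in V^{\otimes3}$ has weight $(1,1,1)$. The vectors $u$ that occur are those with $e_1^2u=(2e_2e_1-e_1e_2)u=0$. Write $u=\sum_{\pi\in S_3}u_\pi\,\pi$, where $\pi$ stands for the tensor whose $i$-th factor is the basis vector number $\pi(i)$. The first condition is automatic, and the second reads
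\begin{equation}\label{W}
\sum_{\pi(i)=2}u_\pi=\sum_{\pi(i)=3}u_\pi\qquad(i=1,2,3).
\end{equation}
The symmetric and the antisymmetric tensor satisfy \eqref{W}. So the functionals $\epsilon_+(u)=\sum u_\pi$ and $\epsilon_-(u)=\sum\sgn(\pi)u_\pi$ are linearly independent on $W$.

Label the factor $L(\la)$ by $0$. Put $C_i=\sum_{j,h}e^{(0)}_{jh}e^{(i)}_{hj}$, and let $P_{ij}$ be the flips of $V^{\otimes3}$. Using the fact that the vectors of $W$ are singular, we find that $C_i$ acts on $u$ by
\[
C_i\,\pi=(\la_{\pi(i)}-\pi(i)+1)\,\pi-\sum_{j:\,\pi(j)>\pi(i)}P_{ij}\,\pi .
\]
For $\pi(i)=1,2,3$, this gives $\epsilon_+(C_i\pi)=-2,-3,-1$ and $\sgn(\pi)\,\epsilon_-(C_i\pi)=2,-1,-1$ respectively. Condition \eqref{W} is equivalent to the equality of the three sums $\sum_{\pi(i)=1}\sgn(\pi)u_\pi$. It follows that on $W$
\[
\epsilon_+\circ C_i=-2\epsilon_+,\qquad\epsilon_-\circ C_i=0,\qquad\epsilon_\pm\circ P_{ij}=\pm\epsilon_\pm .
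\]
By the first fundamental theorem of invariant theory, the $\gl_3$-invariants in $U(\gl_3)\otimes\mathrm{End}(V^{\otimes3})$ are generated by the $C_i$, the $P_{ij}$ and the center of $U(\gl_3)$. So $\epsilon_\pm$ are eigenvectors of the Gaudin algebra in $W^*$. Let $D_\pm$ be the corresponding eigenvalues of $D$.

The $b_i(z)$ have at most simple poles at the points that carry $V$. Indeed, suppose that $L(\la)$ is replaced by a polynomial module and the points are real. Then $D$ is diagonalizable, and each eigenvalue has a polynomial kernel whose Wronskian has simple zeros at these points. Polynomial modules separate $U(\gl_3)$ and real points are Zariski dense, so the assertion holds in general.

A cyclic permutation of the three copies of $V$ fixes $\epsilon_\pm$. Hence $z^3D_\pm$ is invariant under $z\mapsto\varepsilon z$. Since $D_\pm$ is Fuchsian at $0$ and $\infty$, we conclude that
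\[
(1-z^3)\,z^3D_\pm=P_0(\theta)-z^3P_\infty(\theta),
\]
where $P_0$ and $P_\infty$ are the indicial polynomials at $0$ and $\infty$. Their roots are $2,0,1$ and $3,1,2$, for either sign. So $D_+=D_-$, and the Gaudin algebra has an eigenspace of dimension at least two in $W^*$. The eigenspaces in the dual of a cyclic module are one-dimensional, so $W$ is not cyclic.
\end{proof}

\end{document}
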